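\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}

\title{Systolic Freedom in Sub-Riemannian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Heis}{\mathbb H}
\newcommand{\Haus}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\FillRad}{FillRad}
\DeclareMathOperator{\UW}{UW}

\begin{document}

\begin{abstract}
We show that Gromov's systolic inequality does not extend to sub-Riemannian manifolds, although it is known to hold for left-invariant metrics on compact quotients of Carnot groups. It fails for every equiregular distribution other than the tangent bundle. In fact, every metric on such a distribution can be approximated, in the sense of uniform convergence of distances, by smooth metrics whose Popp volume and Hausdorff measure tend to zero. We also prove that the inequality does hold within each conformal class.
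\end{abstract}

\maketitle

\section{Introduction}

This paper answers in the negative the question of whether the volume of a closed sub-Riemannian manifold controls its systole. The answer follows from an approximation theorem.

\begin{theorem}
\label{main}
Let $M$ be a closed connected manifold, $D\neq TM$ an equiregular distribution of homogeneous dimension $Q$, and $g$ a smooth metric on $D$. For every $\eps>0$ there is a smooth metric $g'$ on $D$ such that
\begin{equation}
\label{approx}
\max_{M\times M}|d_{g'}-d_g|<\eps,
\qquad
\vol_{g'}(M)<\eps,
\qquad
\Haus^Q_{g'}(M)<\eps.
\end{equation}
If $M$ is not simply connected, we can also require that $\sys(g')>\sys(g)-\eps$. Consequently,
\begin{equation}
\label{free}
\inf_{g'}\frac{\vol_{g'}(M)}{\sys(g')^Q}=\inf_{g'}\frac{\Haus^Q_{g'}(M)}{\sys(g')^Q}=0,
\end{equation}
where $g'$ ranges over the smooth metrics on $D$.
\end{theorem}

In this statement $d_g$ is the Carnot--Carath\'eodory distance, $\vol_g$ is Popp's volume, and $\Haus^Q_g$ is the Hausdorff measure of $(M,d_g)$ in its Hausdorff dimension $Q$. The {\em systole} $\sys(g)$ is the infimum of the lengths of non-contractible horizontal loops. The other definitions are recalled in Sections~\ref{notation} and~\ref{prelim}.

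\begin{remark}
The distribution is fixed and only the metric varies. The theorem applies, for example, to every contact structure, tight or overtwisted, to every Engel structure, and to the horizontal distribution on every compact quotient of a non-abelian Carnot group.
\end{remark}

The first systolic inequalities were proved by Loewner for the torus and by Pu \cite{pu} for the projective plane. Gromov \cite{gromov83} showed that
\begin{equation}
\label{gromov}
\sys(g)\leq C_n\vol_g(M)^{1/n}
\end{equation}
for every Riemannian metric on a closed essential $n$-manifold, in particular on every closed aspherical manifold. Nabutovsky \cite{nabutovsky} proved that one can take $C_n=n$. Riemannian volume is also lower semicontinuous under uniform convergence of distances, see \cite{ivanov}. Thus both \eqref{approx} and, on essential manifolds, \eqref{free} are false for $D=TM$.

By scaling, the sub-Riemannian form of \eqref{gromov} has to be
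\begin{equation}
\label{question}
\sys(g)\leq C\vol_g(M)^{1/Q}.
\end{equation}
This inequality was studied by Tashiro, whose papers are the closest earlier work. He proved \eqref{question} for compact Heisenberg manifolds in \cite[Appendix]{tashiro1}, and then for all compact quotients of Carnot groups in \cite{tashiro2}, with a constant that depends only on the dimensions of the layers. In both results the metric is left-invariant, so they are the analogues of Minkowski's theorem for flat tori. They leave open the analogue of the theorems of Loewner and Gromov: does \eqref{question} hold for all metrics, at least on these aspherical manifolds and with a constant that depends on $(M,D)$? As far as we know, this had not been decided for any $D\neq TM$. By Theorem~\ref{main}, the answer is always no.

\begin{remark}
The term {\em systolic freedom} comes from the failure of Riemannian inequalities for higher dimensional systoles, see Gromov \cite{gromov96} and Babenko and Katz \cite{BK}. In contact geometry, Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS} proved that the contact volume does not control the shortest period of a Reeb orbit. That is a different problem, since Reeb orbits are transverse to the distribution and our curves are tangent to it.
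\end{remark}

What remains true is a conformal version of \eqref{question}. We say that $g'$ has {\em distortion at most $K$} with respect to $g$ if $\rho^2g\leq g'\leq K^2\rho^2g$ for some continuous function $\rho>0$.

\begin{theorem}
\label{conformal}
Let $g$ be a smooth metric on an equiregular distribution $D$ on a closed connected manifold $M$ that is not simply connected. There is a constant $C=C(M,D,g)$ such that
$$
\sys(g')\leq CK\vol_{g'}(M)^{1/Q}
$$
for every metric $g'$ on $D$ of distortion at most $K$ with respect to $g$.
\end{theorem}

Our strategy for Theorem~\ref{main} is the following. We look for $g'$ in the form $f^*h|_D$, where $h$ is a Riemannian metric with $d_h$ close to $d_g$, and $f:M\to M$ is uniformly close to the identity. For such metrics the lower bounds for distances and for the systole are automatic, and the volume becomes a variational integral in $f$. Blowing up at a point, we arrive at a Carnot group $G$ with an inner product on its first layer $V_1$. For $A\in GL(V_1)$, let $P(A)$ be the factor by which Popp's volume changes when this inner product is pulled back by $A$. The main step is the next result, in which $B_G$ is the open unit ball of $G$ and $D_Hu$ is the horizontal derivative.

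\begin{theorem}
\label{carnot}
Let $G$ be a Carnot group of step at least two, rank $k$ and homogeneous dimension $Q$, with any inner product on $V_1$. There is $u\in C_c^\infty(B_G;V_1)$ such that $I+D_Hu$ is everywhere invertible and
$$
\fint_{B_G}P(I+D_Hu)\,dx\leq\theta,
$$
where $\theta<1$ depends only on $Q/k$.
\end{theorem}

In other words, the integrand $P$ fails to be quasiconvex in the sense of Morrey \cite{morrey}, and it fails by a definite amount. In the abelian case $P=|\det|$, and the above average is at least one for every $u$.

Using Theorem~\ref{carnot} and the Vitali covering theorem, we remove a fixed fraction of the volume by an arbitrarily small perturbation of $f$, and then we repeat this. Inserting rescaled copies of a perturbation along a Vitali covering is a standard device in relaxation and in convex integration, see \cite{dacorogna,MS}. The metrics become more and more distorted in the process, so it is essential that $\theta$ does not depend on the inner product.

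Section~\ref{prelim} collects the facts about sub-Riemannian manifolds that we need. In Section~\ref{integrand} we compute $P$, show that Carnot groups fall into two classes according to its behavior, and construct periodic perturbations. Theorem~\ref{carnot} is proved in Section~\ref{proofcarnot}. Section~\ref{general} contains an approximation theorem for mappings, the proof of Theorem~\ref{main}, and applications to the filling radius, the Urysohn width and the entropy. Theorem~\ref{conformal} is proved in Section~\ref{proofconformal}.

\subsection{Notation}
\label{notation}
Throughout, $M$ is a closed connected smooth $n$-manifold, and $D\subset TM$ is a smooth subbundle of rank $k$. Let $D^0=0$, and let $D^j_p$ be the span at $p$ of the iterated brackets of at most $j$ sections of $D$. We call $D$ {\em equiregular} if $\dim D^j_p$ is independent of $p$ for all $j$, and $D^s=TM$ for some $s$. The least such $s$ is the {\em step}. We put
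$$
n_j=\dim D_p^j-\dim D_p^{j-1},
\qquad
Q=\sum_{j=1}^s jn_j.
$$
If $D\neq TM$, then $s\geq2$ and $k\geq2$.

A metric on $D$ is a smooth field of inner products. A Lipschitz curve is {\em horizontal} if it is tangent to $D$ almost everywhere, and $d_g(p,q)$ is the least length of a horizontal curve from $p$ to $q$. By the Chow--Rashevskii theorem, $d_g$ is finite and induces the topology of $M$. We write $B(p,r)$ and $\bar B(p,r)$ for its open and closed balls. Hausdorff measure is defined by the sums $\sum_i(\diam A_i)^Q$.

A {\em Carnot group} is a simply connected Lie group $G$ whose Lie algebra has a grading $V_1\oplus\dots\oplus V_s$ and is generated by $V_1$. Its rank is $\dim V_1$. The dilation $\delta_r$ is the automorphism that multiplies $V_j$ by $r^j$. For $u:G\to V_1$, the linear map $D_Hu(x):V_1\to V_1$ is given by
$$
D_Hu(x)v=\frac{d}{dt}\Big|_{t=0}u(x\exp tv).
$$
Popp's volume on $G$, which is a Haar measure, is denoted by $dx$ or $|\cdot|$, and $\fint$ denotes an average.

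\section{Preliminaries}
\label{prelim}

In this section $D$ is equiregular and $g$ is a metric on $D$.

\subsection{Popp's volume}
\label{popp}
We follow \cite{montgomery,BR}. For $p\in M$ let $V_j=D^j_p/D^{j-1}_p$. The bracket of vector fields makes $V_1\oplus\dots\oplus V_s$ the Lie algebra of a Carnot group $G_p$. The linear maps
$$
\pi_j:V_1^{\otimes j}\to V_j,
\qquad
\pi_j(v_1\otimes\dots\otimes v_j)=[v_1,[v_2,\dots,[v_{j-1},v_j]\dots]],
$$
are surjective. We give $V_1^{\otimes j}$ the inner product induced by $g_p$, and $V_j$ the quotient inner product. This defines a volume element on $\bigoplus_jV_j$. The top exterior powers of $\bigoplus_jV_j$ and $T_pM$ are canonically isomorphic, so we obtain a density on $T_pM$. The resulting measure is {\em Popp's volume} $\vol_g$.

The density at $p$ involves the metric only through $g_p$, and it is a smooth positive function of the pair $(p,g_p)$. It is clear from the construction that, pointwise,
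\begin{equation}
\label{monotone}
\rho^2g\leq g'\quad\Longrightarrow\quad \rho^Q\,d\vol_g\leq d\vol_{g'},
\end{equation}
with equality if $g'=\rho^2g$.

\subsection{Nilpotent approximation}
The next lemma summarizes the standard properties of privileged coordinates, see \cite{bellaiche} and \cite{ABB12,ABB}.

\begin{lemma}
\label{nilpotent}
Let $X_1,\dots,X_k$ be an orthonormal frame of $D$ near $p$. Let $G=G_p$ carry the left-invariant metric $g_p$, and let $\tilde X_i$ be the left-invariant vector field on $G$ determined by $X_i(p)\in V_1$. There is a diffeomorphism $\varphi$ from a neighborhood of the identity $e\in G$ onto a neighborhood of $p=\varphi(e)$ such that the maps $\varphi_r=\varphi\circ\delta_r$ have the following properties as $r\to0^+$.
\begin{itemize}
\item[(a)] $r\varphi_r^*X_i\to\tilde X_i$ locally uniformly, together with all derivatives.
\item[(b)] The density of $r^{-Q}\varphi_r^*\vol_g$ with respect to $dx$ tends to $1$ locally uniformly.
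\item[(c)] If $0<\eta<1$, then for all sufficiently small $r$,
$$
\varphi_r(\delta_{1-\eta}B_G)\subset B(p,r)\subset\bar B(p,r)\subset\varphi_r(\delta_{1+\eta}B_G).
$$
\end{itemize}
\end{lemma}

Part (b) follows from (a), because $r^{-Q}\varphi_r^*\vol_g$ is Popp's volume for the orthonormal frame $r\varphi_r^*X_i$, and the numbers $n_j$ do not change in the limit. From (b) and (c) we get
\begin{equation}
\label{density}
\lim_{r\to0^+}r^{-Q}\vol_g(\bar B(p,r))=|B_{G_p}|.
\end{equation}

\subsection{Coverings and Hausdorff measure}
Since $M$ is compact, $\vol_g(B(p,r))$ is comparable to $r^Q$, uniformly in $p\in M$ and $r\leq\diam M$, see \cite{mitchell,NSW}. Hence $\vol_g$ is doubling, and the Vitali covering theorem \cite[Theorem~1.6]{heinonen} applies.

\begin{lemma}
\label{vitali}
Let $E\subset M$ be any set. Suppose that a family of closed balls centered in $E$ contains arbitrarily small balls around each point of $E$. Then it has a countable disjoint subfamily that covers $\vol_g$-almost all of $E$.
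\end{lemma}

We will compare Hausdorff measure with Popp's volume, and we need a constant that does not depend on the metric. Uniform lower bounds for $|B_G|$, such as the one in the next proof, also appear in \cite{tashiro2}.

\begin{lemma}
\label{hausdorff}
We have $\Haus^Q_g(M)\leq C_0\vol_g(M)$, where $C_0$ depends only on $n_1,\dots,n_s$.
\end{lemma}

\begin{proof}
Let $G=G_p$, and let $F$ be the free Carnot group of step $s$ with first layer $(V_1,g_p)$. Up to an isometric isomorphism, $F$ depends only on $k$ and $s$. Hence, in exponential coordinates, $B_F$ contains the product of the balls of some radius $c_1(k,s)>0$ in the layers. The natural homomorphism $F\to G$ maps $B_F$ into $B_G$. It maps the unit ball of the $j$th layer of $F$ onto that of $V_j$, since both are images of the unit ball of $V_1^{\otimes j}$. Thus $B_G$ also contains the product of the balls of radius $c_1$, and $|B_G|>c$ for some $c=c(n_1,\dots,n_s)>0$.

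Given $\delta>0$, use \eqref{density} to choose for each $p$ a radius $r_p<\delta$ such that $\vol_g(\bar B(p,r_p))\geq cr_p^Q$. By the $5r$-covering lemma \cite[Theorem~1.2]{heinonen}, there are disjoint balls $\bar B(p_i,r_{p_i})$ such that the balls $\bar B(p_i,5r_{p_i})$ cover $M$. We have
$$
\sum_i(10r_{p_i})^Q\leq10^Qc^{-1}\vol_g(M),
$$
and it remains to let $\delta\to0^+$.
\end{proof}

\begin{remark}
The covering consists of balls, so the lemma, and hence Theorem~\ref{main}, also holds for the spherical Hausdorff measure.
\end{remark}

\subsection{Riemannian approximation}
The following fact is well known. If $M$ is not simply connected, then $\sys(g)<\infty$ by the Chow--Rashevskii theorem on the universal cover, and $\sys(g)>0$ by comparison with any Riemannian extension of $g$.

\begin{lemma}
\label{riemannian}
For every $\eps>0$ there is a Riemannian metric $h$ on $M$ such that $h|_D=g$, $d_h\geq d_g-\eps$ and, if $M$ is not simply connected, $\sys(h)\geq\sys(g)-\eps$.
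\end{lemma}

\begin{proof}
Write $TM=D\oplus E$, choose a metric $g_E$ on $E$, and let $h_j=g\oplus jg_E$. Suppose that, for infinitely many $j$, we have a curve $\gamma_j:[0,1]\to M$ of constant $h_j$-speed $\ell_j$, and that $\ell_j\to\ell<\infty$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a curve $\gamma$ that is $\ell$-Lipschitz for every $h_i$. Thus $|\dot\gamma|_{h_i}\leq\ell$ almost everywhere for all $i$, so $\gamma$ is horizontal and has $g$-length at most $\ell$.

If $d_{h_j}(x_j,y_j)<d_g(x_j,y_j)-\eps$ for infinitely many $j$, we apply this to shortest curves from $x_j$ to $y_j$. Since $d_g$ is continuous, we obtain a horizontal curve that is shorter than the distance between its endpoints, which is absurd. If $\sys(h_j)<\sys(g)-\eps$ for infinitely many $j$, we apply it to shortest non-contractible loops. Their uniform limit is non-contractible, and we again have a contradiction. Hence $h=h_j$ works for large $j$.
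\end{proof}

\section{The Popp integrand}
\label{integrand}

In this section $G$ is a Carnot group of step $s\geq2$, $n_j=\dim V_j$, $k=n_1$, and $g$ is an inner product on $V_1$.

\begin{definition}
For $A\in GL(V_1)$ let $A^*g(v,w)=g(Av,Aw)$. The {\em Popp integrand} $P(A)$ is the ratio of Popp's volume of $A^*g$ to Popp's volume of $g$.
\end{definition}

\subsection{A dichotomy}
The transpose of $\pi_j$ identifies $V_j^*$ with a subspace $W_j\subset(V_1^*)^{\otimes j}$, which does not depend on $g$. The group $GL(V_1)$ acts on $V_1^*$ by $A\cdot\xi=\xi\circ A^{-1}$, and hence on $\Lambda^{n_j}\big((V_1^*)^{\otimes j}\big)$. Each inner product $g'$ on $V_1$ induces a Euclidean norm $|\cdot|_{g'}$ on the latter space. Choose $w_j\in\Lambda^{n_j}W_j$ with $|w_j|_g=1$.

\begin{lemma}
\label{formula}
For every $A\in GL(V_1)$,
$$
P(A)=\prod_{j=1}^s|A\cdot w_j|_g^{-1}.
$$
\end{lemma}

\begin{proof}
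The dual of a quotient norm is the restriction of the dual norm. Therefore, if $w_j$ is viewed as a form of top degree on $V_j$, the volume element on $V_j$ determined by $g'$ is $w_j/|w_j|_{g'}$. For $g'=A^*g$ we have $|\xi|_{g'}=|A\cdot\xi|_g$ for all $\xi\in V_1^*$, and so $|w_j|_{g'}=|A\cdot w_j|_g$.
\end{proof}

For $a\in V_1$ and $\xi\in V_1^*$ with $\xi(a)=0$, consider the one-parameter group of {\em shears}
\begin{equation}
\label{shear}
T_tv=v+t\,\xi(v)a,\qquad t\in\R.
\end{equation}

\begin{lemma}
\label{dichotomy}
One of the following holds.
\begin{itemize}
\item[(a)] There is a group of shears \eqref{shear} such that $P(T_t)\to0$ as $|t|\to\infty$.
\item[(b)] $P(A)=(\det A)^{Q/k}$ whenever $\det A>0$, and for any $\xi_1,\xi_2\in V_1^*$ there is $\zeta\in V_2^*$ such that
\begin{equation}
\label{zeta}
\zeta([v,w])=\xi_1(v)\xi_2(w)-\xi_2(v)\xi_1(w)\quad\text{for all }v,w\in V_1.
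\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Since $T_t^{-1}=T_{-t}$, each map $t\mapsto T_t\cdot w_j$ is a vector valued polynomial without zeros. If one of them is not constant, then by Lemma~\ref{formula} the function $P(T_t)^{-2}$ is a positive polynomial of positive degree, and (a) holds.

Otherwise every $w_j$ is fixed by all shears, and hence by the group $SL(V_1)$ that they generate. If $\det A>0$, write $A=\lambda S$ with $S\in SL(V_1)$ and $\lambda=(\det A)^{1/k}$. Then $A\cdot w_j=\lambda^{-jn_j}w_j$, so $P(A)=\lambda^Q$.

A non-zero decomposable multivector determines the subspace that it spans, so $W_2$ is invariant under $SL(V_1)$. It is non-zero because $s\geq2$, and it consists of alternating forms because the bracket is antisymmetric. The representation of $SL(V_1)$ on $\Lambda^2V_1^*$ is irreducible. Thus $W_2=\Lambda^2V_1^*$, which gives \eqref{zeta}.
\end{proof}

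\begin{remark}
Free Carnot groups, including the first Heisenberg group, satisfy (b). The higher Heisenberg groups and the Engel group satisfy (a). In case (b) shears do not change the volume, and we will need a perturbation that oscillates in the second layer too.
\end{remark}

\subsection{Periodic perturbations}
The next lemma turns a periodic perturbation on a quotient of $G$ into one with compact support. Let $L$ be a Carnot group, possibly abelian, with a cocompact lattice $\Gamma$. Let $\Pi:G\to L$ be a surjective homomorphism that commutes with the dilations. Given a smooth map $U:L\to V_1$ such that $U(\gamma y)=U(y)$ for $\gamma\in\Gamma$, define linear maps $S(y):V_1\to V_1$ by
\begin{equation}
\label{S}
S(y)v=\frac{d}{dt}\Big|_{t=0}U\big(y\,\Pi(\exp tv)\big).
\end{equation}
The function $S$ is $\Gamma$-invariant as well.

\begin{lemma}
\label{periodic}
Suppose that $I+\sigma S(y)$ is invertible for all $\sigma\in[0,1]$ and $y\in L$, and that
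$$
m:=\fint_{\Gamma\backslash L}P(I+S(y))\,dy<\theta.
$$
Then there is $u\in C_c^\infty(B_G;V_1)$ such that $I+D_Hu$ is everywhere invertible and $\fint_{B_G}P(I+D_Hu)\,dx<\theta$.
\end{lemma}

\begin{proof}
The maps $I+\sigma S(y)$ form a compact subset of $GL(V_1)$. Let $\Lambda$ be the maximum of $P$ on this set. Choose $\chi\in C_c^\infty(B_G)$ with $0\leq\chi\leq1$ and
\begin{equation}
\label{cutoff}
m|B_G|+\Lambda\,|B_G\cap\{\chi\neq1\}|<\theta|B_G|.
\end{equation}
For $\lambda\geq1$ let $u_\lambda(x)=\lambda^{-1}\chi(x)U(\delta_\lambda\Pi x)$. Since $U$ is bounded,
$$
D_Hu_\lambda(x)=\chi(x)S(\delta_\lambda\Pi x)+O(\lambda^{-1})
$$
uniformly in $x$. Thus $I+D_Hu_\lambda$ is invertible for large $\lambda$, and
$$
P(I+D_Hu_\lambda(x))-\Psi(x,\delta_\lambda\Pi x)\to0
\quad\text{uniformly as }\lambda\to\infty,
$$
where $\Psi(x,y)=P(I+\chi(x)S(y))$. We claim that
\begin{equation}
\label{average}
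\lim_{\lambda\to\infty}\int_{B_G}\Psi(x,\delta_\lambda\Pi x)\,dx=\int_{B_G}\fint_{\Gamma\backslash L}\Psi(x,y)\,dy\,dx.
\end{equation}
This will finish the proof, because the right hand side is bounded by the left hand side of \eqref{cutoff}.

By the Stone--Weierstrass theorem on $\overline{B_G}\times(\Gamma\backslash L)$, it is enough to check \eqref{average} for products $\phi(x)\psi(y)$ of continuous functions. Let $\bar\psi$ be the average of $\psi$, and let $F$ be a bounded fundamental domain of $\Gamma$. The sets $\delta_{1/\lambda}(\gamma F)$, $\gamma\in\Gamma$, tile $L$. They have diameter $O(\lambda^{-1})$ in a left-invariant Carnot--Carath\'eodory distance, and the average of $\psi\circ\delta_\lambda$ over each of them is $\bar\psi$. Hence $\psi\circ\delta_\lambda\to\bar\psi$ in the weak-$*$ topology of $L^\infty(L)$. In exponential coordinates $\Pi$ is a linear surjection, so it pushes the measure $\phi\,dx$ on $B_G$ forward to a measure with an integrable density. Integrating $\psi\circ\delta_\lambda$ against this density gives \eqref{average}.
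\end{proof}

\subsection{The Heisenberg group}
Let $\Heis$ be $\R^3$ with the product
$$
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
$$
The first layer is spanned by the left-invariant fields $X=\partial_x$ and $Y=\partial_y+x\partial_z$, and the second by $[X,Y]=\partial_z$. The subgroup $\Gamma=\Z\times2\pi\Z\times2\pi\Z$ is a lattice with the fundamental domain $[-\frac12,\frac12)\times[0,2\pi)^2$.

\begin{lemma}
\label{heisenberg}
There are smooth functions $u_1,u_2$ on $\Gamma\backslash\Heis$ such that $Xu_1+Yu_2=0$ and the function $J=Xu_1\,Yu_2-Yu_1\,Xu_2$ has negative average.
\end{lemma}

\begin{proof}
Let $\beta:\R\to[0,1]$ be smooth and non-increasing, with $\beta(0)=1$ and $\beta=0$ on $[\frac1{10},\infty)$. Put $a(x)=\beta(x^2/2)$ and $b(x)=\beta'(x^2/2)$, so that $a'(x)=xb(x)$. On the slab $|x|\leq\frac12$ define
$$
u_1=a(x)\cos z,\qquad u_2=-b(x)\sin z.
$$
These functions vanish near the boundary of the slab, and they are invariant under its stabilizer $\{0\}\times2\pi\Z\times2\pi\Z$ in $\Gamma$. The translates of the slab tile $\Heis$, so $u_1$ and $u_2$ extend to smooth $\Gamma$-invariant functions. On the slab, and hence everywhere,
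$$
Xu_1+Yu_2=a'(x)\cos z-xb(x)\cos z=0.
$$
The fields $X$ and $Y$ are divergence free on the closed manifold $\Gamma\backslash\Heis$. Integration by parts gives
$$
\fint J=-\fint u_1\,(XY-YX)u_2=-\fint u_1\,\partial_zu_2=\frac12\int_{-1/2}^{1/2}a(x)b(x)\,dx.
$$
This is negative, because $a(x)b(x)=\frac12(\beta^2)'(x^2/2)$ is non-positive and does not vanish identically.
\end{proof}

\begin{remark}
If $X$ and $Y$ commuted, the same integration by parts would give $\fint J=0$. This is the usual proof that the Euclidean Jacobian is a null Lagrangian.
\end{remark}

\section{Proof of Theorem~\ref{carnot}}
\label{proofcarnot}

We begin with the choice of $\theta$. Fix once and for all the functions $u_1,u_2,J$ of Lemma~\ref{heisenberg}, and let $q=Q/k$. As $\tau\to0$,
$$
\fint_{\Gamma\backslash\Heis}(1+\tau^2J)^q=1+q\tau^2\fint_{\Gamma\backslash\Heis}J+O(\tau^4).
$$
Hence there is $\tau>0$, depending only on $q$, such that
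$$
\tau^2\max|J|<1
\qquad\text{and}\qquad
m_0:=\fint_{\Gamma\backslash\Heis}(1+\tau^2J)^q<1.
$$
Let $\theta=(1+m_0)/2$. We will verify the assumptions of Lemma~\ref{periodic} in each of the two cases of Lemma~\ref{dichotomy}.

\medskip
\noindent
{\sc Case 1.} {\em There are shears $T_tv=v+t\,\xi(v)a$ with $P(T_t)\to0$ as $|t|\to\infty$.}

Clearly $\xi\neq0$. Take $L=\R$ with the lattice $2\pi\Z$, and let $\Pi:G\to\R$ be the homomorphism whose differential is $\xi$ on $V_1$ and zero on the other layers. For $U(y)=t(\sin y)\,a$, formula \eqref{S} gives
$$
I+\sigma S(y)=T_{\sigma t\cos y},
$$
which is invertible. The function $t\mapsto P(T_t)$ is bounded, so by the dominated convergence theorem
$$
\fint_0^{2\pi}P(T_{t\cos y})\,dy\to0\quad\text{as }t\to\infty.
$$
Thus Lemma~\ref{periodic} applies when $t$ is large.

\medskip
\noindent
{\sc Case 2.} {\em Alternative {\rm(b)} of Lemma~\ref{dichotomy} holds.}

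Let $e_1,\dots,e_k$ be a basis of $V_1$, let $\xi_1,\dots,\xi_k$ be the dual basis, and let $\zeta$ satisfy \eqref{zeta}. Consider the linear map into the Lie algebra of $\Heis$ that sends $v\in V_1$ to $\xi_1(v)X+\xi_2(v)Y$, sends $w\in V_2$ to $\zeta(w)\partial_z$, and vanishes on the other layers. By \eqref{zeta}, it is a surjective homomorphism of graded Lie algebras. Let $\Pi:G\to\Heis$ be the corresponding homomorphism of groups, and put $U=\tau(u_1e_1+u_2e_2)$.

In the basis $e_1,\dots,e_k$, the matrix of $S$ has the upper left block
$$
\tau\begin{pmatrix}Xu_1&Yu_1\\ Xu_2&Yu_2\end{pmatrix},
$$
and its other entries are zero. The block has trace zero, so
$$
\det(I+\sigma S)=1+\sigma^2\tau^2J>0\quad\text{for }0\leq\sigma\leq1.
$$
By alternative (b), $P(I+S)=(1+\tau^2J)^q$. The average of this function is $m_0<\theta$, and Lemma~\ref{periodic} applies again. \hfill$\Box$

\section{Approximation of mappings}
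\label{general}

In this section $D\neq TM$ is equiregular, $\theta$ is the constant of Theorem~\ref{carnot} for the ratio $Q/k$ of $D$, and $(N,h)$ is a Riemannian manifold without boundary.

\begin{definition}
A smooth map $f:M\to N$ is a {\em horizontal immersion} if $df_p$ is injective on $D_p$ for every $p\in M$. In that case $g_f=f^*h|_D$ is a metric on $D$. We denote its distance by $d_f$ and its Popp volume by $\vol_f$.
\end{definition}

Theorem~\ref{main} will be deduced from the following more general result.

\begin{theorem}
\label{maps}
For every horizontal immersion $f:M\to N$ and every $\eps>0$ there is a horizontal immersion $f':M\to N$ such that
$$
\max_Md_h(f',f)\leq\eps,
\qquad
d_{f'}\leq d_f+\eps,
\qquad
\vol_{f'}(M)\leq\eps.
$$
\end{theorem}

We first transplant Theorem~\ref{carnot} into a small ball. In the next two lemmas, all balls are taken with respect to $d_f$.

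\begin{lemma}
\label{local}
Let $f$ be a horizontal immersion and $p\in M$. There is $C_p\geq1$ with the following property. For every sufficiently small $r>0$ there is a horizontal immersion $f_r$, equal to $f$ outside a compact subset of $B(p,r)$, such that
$$
\max_Md_h(f_r,f)\leq C_pr,
\qquad
g_{f_r}\leq C_p^2\,g_f,
$$
and
\begin{equation}
\label{gain}
\vol_{f_r}(\bar B(p,r))\leq\frac{1+\theta}{2}\vol_f(\bar B(p,r)).
\end{equation}
\end{lemma}

\begin{proof}
Let $G$, $X_i$ and $\varphi_r$ be as in Lemma~\ref{nilpotent} for the metric $g_f$. Let $u$ be given by Theorem~\ref{carnot} for the group $G$ and the inner product $(g_f)_p$ on $V_1=D_p$. Put $K=\supp u$. By Lemma~\ref{nilpotent}(c), $\varphi_r(K)\subset B(p,r)$ for small $r$. Working in a chart of $N$ around $f(p)$, define
$$
f_r(\varphi_r(x))=f(\varphi_r(x))+r\,df_p(u(x))\quad\text{for }x\in B_G,
$$
and let $f_r=f$ elsewhere. For small $r$ this is a smooth map, it equals $f$ outside $\varphi_r(K)$, and $d_h(f_r,f)=O(r)$.

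By Lemma~\ref{nilpotent}(a), as $r\to0^+$,
\begin{equation*}
\begin{split}
(X_if_r)(\varphi_r(x))
&=(X_if)(\varphi_r(x))+df_p\big(((r\varphi_r^*X_i)u)(x)\big)\\
&\longrightarrow df_p\big((I+D_Hu(x))X_i(p)\big)
\end{split}
\end{equation*}
uniformly for $x\in K$. Also $f_r(\varphi_r(x))\to f(p)$ uniformly on $K$. Consequently, the Gram matrix of the frame $(X_i)$ with respect to $f_r^*h$ at $\varphi_r(x)$ converges, uniformly on $K$, to the Gram matrix of $(X_i(p))$ with respect to
$$
(I+D_Hu(x))^*(g_f)_p.
$$
The limits form a compact set of positive definite matrices. Hence, for small $r$, the map $f_r$ is a horizontal immersion and the first two estimates hold with a constant $C_p$ independent of $r$.

The density of Popp's volume is a continuous function of the point and of the inner product at that point. Therefore
$$
\frac{d\vol_{f_r}}{d\vol_f}(\varphi_r(x))\to P(I+D_Hu(x))\quad\text{uniformly on }K.
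$$
Outside $\varphi_r(K)$ the two volumes agree, and outside $K$ we have $P(I+D_Hu)=1$. Now Lemma~\ref{nilpotent}(b) yields
\begin{equation*}
\begin{split}
\lim_{r\to0^+}\frac{\vol_{f_r}(\bar B(p,r))-\vol_f(\bar B(p,r))}{r^Q}
&=\int_{B_G}\big(P(I+D_Hu)-1\big)\,dx\\
&\leq-(1-\theta)|B_G|.
\end{split}
\end{equation*}
In view of \eqref{density}, the ratio $\vol_{f_r}(\bar B(p,r))/\vol_f(\bar B(p,r))$ has a limit that is at most $\theta$. Since $\theta<(1+\theta)/2$, inequality \eqref{gain} holds for small $r$.
\end{proof}

\begin{lemma}
\label{step}
For every horizontal immersion $f$ and every $\eta>0$ there is a horizontal immersion $f'$ such that
$$
\max_Md_h(f',f)\leq\eta,
\qquad
d_{f'}\leq d_f+\eta,
\qquad
\vol_{f'}(M)\leq\frac{3+\theta}{4}\vol_f(M).
$$
\end{lemma}

\begin{proof}
Regard $\mu=\vol_f$ as a Borel regular outer measure. It is then continuous along increasing sequences of arbitrary sets. The sets $E_C=\{p:\,C_p\leq C\}$ increase to $M$ as $C\to\infty$, so we can fix $C\geq1$ with $\mu(E_C)>\mu(M)/2$.

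Let $F\subset M$ be a finite set such that every point is within $d_f$-distance $\eta/(4C)$ of $F$. Join each pair of points of $F$ by a shortest horizontal curve for $g_f$, and let $Z$ be the union of $F$ and these curves. The set $Z$ is compact, and $\mu(Z)=0$ because the curves are Lipschitz and $n>1$.

Consider the balls $\bar B(p,r)$, $p\in E_C\setminus Z$, that are disjoint from $Z$, have radius $r\leq\eta/C$, and are small enough for Lemma~\ref{local}. By Lemma~\ref{vitali}, there are finitely many disjoint balls $B_1,\dots,B_\ell$ in this family such that
$$
\sum_{i=1}^\ell\mu(B_i)>\frac{\mu(M)}2.
$$
On each $B_i$ replace $f$ by the map given by Lemma~\ref{local}, and call the result $f'$. It is a horizontal immersion with $d_h(f',f)\leq\eta$ and $g_{f'}\leq C^2g_f$, and it agrees with $f$ near $Z$. By \eqref{gain},
$$
\vol_{f'}(M)\leq\mu(M)-\frac{1-\theta}{2}\sum_{i=1}^\ell\mu(B_i)\leq\frac{3+\theta}{4}\,\mu(M).
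$$

Finally, given $x,y\in M$, choose $a,b\in F$ within $d_f$-distance $\eta/(4C)$ of $x$ and $y$, respectively. The curves in $Z$ have kept their lengths, so $d_{f'}(a,b)\leq d_f(a,b)$. Hence
\begin{equation*}
\begin{split}
d_{f'}(x,y)&\leq Cd_f(x,a)+d_f(a,b)+Cd_f(b,y)\\
&\leq\frac\eta2+d_f(x,y)+\frac{\eta}{2C}\leq d_f(x,y)+\eta.\qedhere
\end{split}
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maps}]
The number $\kappa=(3+\theta)/4<1$ does not depend on the map. Choose $m\geq1$ with $\kappa^m\vol_f(M)\leq\eps$, and apply Lemma~\ref{step} $m$ times in succession with $\eta=\eps/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $h$ be the Riemannian metric given by Lemma~\ref{riemannian} for $\eps/2$. Let $\eta>0$ be smaller than $\eps/4$, than the injectivity radius of $h$, and than $\eps/C_0$, where $C_0$ is the constant of Lemma~\ref{hausdorff}. The identity $M\to(M,h)$ is a horizontal immersion that induces $g$. Theorem~\ref{maps} gives a horizontal immersion $f:M\to(M,h)$ such that the metric $g'=g_f$ satisfies
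$$
\max_{x\in M}d_h(f(x),x)\leq\eta,
\qquad
d_{g'}\leq d_g+\eta,
\qquad
\vol_{g'}(M)\leq\eta.
$$
By Lemma~\ref{hausdorff}, $\Haus^Q_{g'}(M)\leq C_0\eta<\eps$.

The $g'$-length of a horizontal curve $\gamma$ equals the $h$-length of $f\circ\gamma$. It follows that
$$
d_{g'}(x,y)\geq d_h(f(x),f(y))\geq d_h(x,y)-2\eta\geq d_g(x,y)-\frac\eps2-2\eta,
$$
which completes the proof of \eqref{approx}.

Since $\eta$ is less than the injectivity radius, $f$ is homotopic to the identity, and so it maps non-contractible loops to non-contractible loops. If $M$ is not simply connected, this gives
$$
\sys(g')\geq\sys(h)\geq\sys(g)-\frac\eps2.
$$
As $\sys(g)>0$, we obtain \eqref{free} by letting $\eps\to0^+$.
\end{proof}

\subsection{Filling radius, width and entropy}
In Riemannian geometry, \eqref{gromov} follows from the fact that the volume controls the filling radius and the Urysohn width, see \cite{gromov83,nabutovsky}. These estimates make sense on simply connected manifolds too, and they also have no sub-Riemannian counterparts.

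Recall that $\FillRad(M,d)$ is the infimum of those $r$ for which the fundamental class of $M$ vanishes in the $r$-neighborhood of the Kuratowski image of $(M,d)$ in $\ell^\infty(M)$. Here we use $\Z_2$ coefficients if $M$ is not orientable. The width $\UW_{n-1}(M,d)$ is the infimum of those $r$ for which $M$ has a continuous map to an $(n-1)$-dimensional complex with fibers of diameter at most $r$. Both are positive for Riemannian metrics. The entropy is
$$
\ent(M,d)=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\pi_1(M):\,\tilde d(x,\gamma x)\leq R\},
$$
where $\tilde d$ is the lifted length metric on the universal cover. It does not depend on the point $x$.

\begin{corollary}
\label{applications}
Let $D\neq TM$ be equiregular, and let $h$ be any Riemannian metric on $M$. For every $\eps>0$ there is a metric $g$ on $D$ such that $\vol_g(M)<\eps$, $\Haus^Q_g(M)<\eps$, and
\begin{gather*}
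\FillRad(M,d_g)\geq\FillRad(M,d_h),
\qquad
\ent(M,d_g)\leq\ent(M,d_h),\\
\UW_{n-1}(M,d_g)\geq\UW_{n-1}(M,d_h)-\eps.
\end{gather*}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{maps} to the identity $M\to(M,h)$. As in the previous proof, we obtain a metric $g=g_f$ with the required bounds for the measures, such that $d_g\geq d_h-\eps$, and $f:(M,d_g)\to(M,d_h)$ is $1$-Lipschitz and homotopic to the identity. The estimate for the width is now immediate.

The map $f$ extends to a $1$-Lipschitz map between the ambient spaces $\ell^\infty(M)$. The extension takes the $r$-neighborhood of $(M,d_g)$ into that of $(M,d_h)$ and preserves the fundamental class. This proves the estimate for the filling radius.

Finally, $f$ has an equivariant $1$-Lipschitz lift $\tilde f$ to the universal cover. Thus $\tilde d_g(x,\gamma x)\geq\tilde d_h(\tilde f(x),\gamma\tilde f(x))$ for all $\gamma\in\pi_1(M)$, which proves the estimate for the entropy.
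\end{proof}

In particular, the scale invariant quantity $\ent(M,d_g)^Q\vol_g(M)$ always has infimum zero. This is so even for contact structures on closed hyperbolic $3$-manifolds.

\section{Proof of Theorem~\ref{conformal}}
\label{proofconformal}

As in the classical arguments of Loewner and Pu \cite{pu}, we average the length over a fixed family of non-contractible loops. Let $\mu=\vol_g$, and suppose that $\rho^2g\leq g'\leq K^2\rho^2g$. All constants below depend only on $(M,D,g)$.

Choose finitely many horizontal vector fields $X_i$ that span $D$ at every point. By a {\em word} we mean a finite composition of their flows $e^{tX_i}$. Applying the flows one after another, a word traces a piecewise smooth horizontal curve from any initial point. Fix $p\in M$. We use two facts from the standard proof of the Chow--Rashevskii theorem, see \cite[Chapter~3]{ABB}. First, there are indices $i_1,\dots,i_n$ and $\bar\tau\in\R^n$ such that, for
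$$
\Phi_\tau=e^{\tau_nX_{i_n}}\circ\dots\circ e^{\tau_1X_{i_1}},
$$
the map $\tau\mapsto\Phi_\tau(p)$ is a local diffeomorphism at $\bar\tau$. Second, words act transitively, both on $M$ and on its universal cover.

By the second fact, there are words $A_0$ and $A_1$ that map $\Phi_{\bar\tau}(p)$ to $p$, such that the loops traced from $p$ by $A_0\circ\Phi_{\bar\tau}$ and $A_1\circ\Phi_{\bar\tau}$ represent different elements of $\pi_1(M,p)$. For $j=0,1$, let $\gamma^j_{x,\tau}$ be the curve traced from $x$ by $A_j\circ\Phi_\tau$.

By the first fact, the maps
\begin{equation}
\label{endpoints}
(x,\tau)\mapsto\big(x,A_j(\Phi_\tau(x))\big)
\end{equation}
are local diffeomorphisms at $(p,\bar\tau)$. Choose a closed coordinate ball $W$ around $p$ so small that both local inverses $(x,y)\mapsto(x,\tau^j(x,y))$ are defined near $W\times W$. For $x,y\in W$, the two curves $\gamma^j_{x,\tau^j(x,y)}$ join $x$ to $y$, and together they form a loop. This loop depends continuously on $(x,y)$ and is non-contractible for $x=y=p$, so it is always non-contractible. We integrate its length over $W\times W$ and change variables by \eqref{endpoints}. For some compact set $T\subset\R^n$ this gives
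\begin{equation}
\label{loops}
\sys(g')\,\mu(W)^2\leq C_1\sum_{j=0}^1\int_T\int_M\operatorname{length}_{g'}(\gamma^j_{x,\tau})\,d\mu(x)\,d\tau.
\end{equation}

We can write $\gamma^j_{x,\tau}(t)=F^j_{\tau,t}(x)$ for $t\in[0,1]$, where the maps $F^j_{\tau,t}$, $\tau\in T$, form a $C^1$-compact family of diffeomorphisms of $M$, and the $g$-speeds of the curves are uniformly bounded. Therefore
\begin{equation*}
\begin{split}
\int_M\operatorname{length}_{g'}(\gamma^j_{x,\tau})\,d\mu(x)
&\leq C_2K\int_0^1\int_M\rho(F^j_{\tau,t}(x))\,d\mu(x)\,dt\\
&\leq C_3K\int_M\rho\,d\mu.
\end{split}
\end{equation*}
Combining this with \eqref{loops}, H\"older's inequality and \eqref{monotone}, we conclude that
$$
\sys(g')\leq C_4K\int_M\rho\,d\mu\leq CK\Big(\int_M\rho^Q\,d\mu\Big)^{1/Q}\leq CK\vol_{g'}(M)^{1/Q}.
$$
\hfill$\Box$

\begin{remark}
For contact $3$-manifolds, the best constant in \eqref{question} among metrics of distortion at most $K$ lies between two positive powers of $K$, up to constant factors. The upper bound is Theorem~\ref{conformal}. For the lower bound, note that all the groups $G_p$ are isometrically isomorphic, whatever the metric, so a single function $u$ can be used in every application of Lemma~\ref{local}. If the balls are small enough, each application of Lemma~\ref{step} then gives $b^{-2}g_f\leq g_{f'}\leq b^2g_f$ with an absolute constant $b>1$. After $m$ steps the distortion is at most $b^{2m}$, the volume is at most $\kappa^m\vol_g(M)$, and the systole is at least $\sys(h)$. We do not know the optimal exponent.
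\end{remark}

\end{document}
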